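\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CM}{\mathrm{CM}}
\newcommand{\gF}{\mathcal{F}}
\newcommand{\gG}{\mathcal{G}}
\newcommand{\gB}{\mathcal{B}}
\newcommand{\sm}{\setminus}

\begin{document}

\title[Maximal labellings of a polygon with a chord]
{Maximal Cohen-Macaulay labellings of a polygon with a chord}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fl{\o}ystad showed that a polygon with one chord has exactly two maximal
Cohen-Macaulay monomial labellings. We give a short proof, which treats
even and odd polygons together. Deleting a suitable subset of the two
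endpoints of the chord reduces the classification to that for a polygon
without chords.
\end{abstract}

\maketitle

{\small 2020 MSC: Primary 13D02. Secondary 13F55, 05E40.}

\section*{Introduction}

This paper concerns the monomial labellings of a fixed cell complex which
give a minimal cellular resolution, in the sense of \cite{BS}, of a
Cohen-Macaulay quotient ring. Fl{\o}ystad \cite{Fl} introduced the maximal
such labellings, from which the others arise by substituting monomials for
variables. He found that a tree has one maximal labelling, an odd polygon
has one, an even polygon has none, and a polygon with a chord has two.

Our purpose is to simplify the proof of the last statement,
\cite[Thm.~3.7]{Fl}. A labelling of a polygon is described by a family of
strings of consecutive vertices. The proof in \cite{Fl} separates the even
case from the odd one, and determines the strings according to their
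position relative to the chord, in seven lemmas. We know of no other proof.
Later related work deals with trees: Mapes and Piechnik \cite{MP} describe
their maximal labellings by lcm lattices, and Naeem \cite{Na}, developing a
remark of Bruns and Herzog \cite{BH}, treats the same ideals by
Hilbert-Burch matrices.

We replace the case analysis by a single reduction. Set aside the string
formed by the vertices on the short side of the chord. The remaining strings
single out a subset $Z$ of the two endpoints of the chord. When $Z$ is
deleted, they satisfy the conditions for a polygon \emph{without} a chord.
That polygon must be odd, and its strings all have the same length. So of
the four subsets $Z$ only the two of the right parity occur, and these give
the two maximal labellings.

This reduction, and the resulting description of all the families by one
rule, are what is new here. The language of families and the preparatory
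lemmas come from \cite{Fl}, as indicated in each place, and we prove all
that we use of them. We also check that the two labellings are
Cohen-Macaulay and maximal, which is largely left to the reader in
\cite{Fl}. The only outside results needed are the criterion of Bayer and
Sturmfels and the Auslander-Buchsbaum formula. We do not treat several
chords, or the polytopes of \cite[Section~4]{Fl}.

Section 1 passes from labellings to families of sets of vertices.
Section 2, which is not used later, illustrates this by recovering the
classification for trees. Section 3 proves the theorem on polygons with a
chord.

\section{Maximal labellings and families of vertex sets}

Let $X$ be a finite regular cell complex of dimension $d\geq 1$ with vertex
set $V$. A \emph{labelling} $M=(m_v)_{v\in V}$ consists of monomials in a
polynomial ring over a fixed field. A \emph{morphism} $M\to M'$ is a
substitution of monomials, possibly $1$, for the variables, which takes
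$m_v$ to $m'_v$ for every $v$.

\begin{definition}
A labelling is \emph{Cohen-Macaulay} (CM) if its cellular complex is a
minimal free resolution of the ideal $(m_v : v\in V)$, and the quotient by
this ideal is Cohen-Macaulay of codimension $d+1$. These labellings form a
category $\CM(X)$. An object $M$ is \emph{maximal} if every morphism to $M$
in $\CM(X)$ has a right inverse in $\CM(X)$.
\end{definition}

\begin{lemma}\label{max}
Let $L_1,\ldots,L_s$ be CM labellings of $X$. Suppose that every CM
labelling receives a morphism from some $L_i$, and that the only morphisms
among the $L_i$ are the identities. Then, up to isomorphism, the $L_i$ are
exactly the maximal objects of $\CM(X)$.
\end{lemma}

\begin{proof}
Given $\phi:M\to L_i$, choose $\psi:L_j\to M$. Then $\phi\psi$ is an
identity, so $L_i$ is maximal. If $M$ is maximal, choose $\phi:L_i\to M$ and
a right inverse $\psi$. Then $\psi\phi$ is an identity too, so $M\cong L_i$.
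\end{proof}

The \emph{level sets} of a labelling are the sets
$W(y,k)=\{v : y^k \text{ divides } m_v\}$, where $y$ is a variable and
$k\geq 1$. Conversely, a family $\gF$ of nonempty subsets of $V$ gives a
labelling $L(\gF)$, with one variable $x_S$ for each $S\in\gF$ and with
\[ m_v=\prod_{S\ni v}x_S . \]
Its nonempty level sets are the members of $\gF$. The following is
\cite[Prop.~1.10]{Fl}, stated so that no polarisation is needed.

\begin{proposition}\label{crit}
A labelling is CM if and only if the following hold.
\begin{itemize}
\item[C1.] No $d$ level sets cover $V$.
\item[C2.] The subcomplex induced on the complement of any union of level
sets is empty or acyclic.
\item[C3.] For cells $\sigma\subsetneq\tau$, where $\sigma$ may be empty,
some level set meets $\tau$ and misses $\sigma$.
\end{itemize}
\end{proposition}

\begin{proof}
Label each cell by the lcm of the labels of its vertices. By
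\cite[Section~1]{BS}, the cellular complex is a resolution if and only if,
for every monomial $m$, the cells whose labels divide $m$ form an empty or
acyclic subcomplex. It is then minimal if and only if nested distinct cells
have distinct labels. These are conditions C2 and C3. When they hold, the
quotient ring has projective dimension $d+1$. By the Auslander-Buchsbaum
formula its codimension is at most $d+1$, with equality exactly when it is
Cohen-Macaulay. Equality means that no $d$ variables generate an ideal
containing all the labels, and this is C1.
\end{proof}

We call a set of vertices \emph{connected} if it is empty or induces a
connected subgraph of the $1$-skeleton. A \emph{piece} of a labelling is a
connected component of a nonempty level set. The idea of splitting into
components is from \cite[Lemma~1.13]{Fl}.

\begin{lemma}\label{pieces}
Let $M$ be a CM labelling.

a. No $d$ pieces cover $V$. For every edge $uv$, some piece contains $u$ but
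not $v$.

b. The complement of the union of two pieces, equal or not, is connected.

c. If $\gF$ contains all the pieces, there is a morphism $L(\gF)\to M$.
\end{lemma}

\begin{proof}
Part a. follows from C1 and C3.

b. Let $S$ be a component of a set $W$. If $K$ and $K\sm W$ are connected,
then so is $K\sm S$. Indeed, take a path in $K$ between two vertices outside
$S$. Each of its visits to $S$ is preceded and followed by a vertex of
$K\sm W$, and so can be replaced by a path in $K\sm W$.

Now let $S$ and $S'$ be components of level sets $W$ and $W'$. By C2, the
observation applies to $K=V$ and to $K=V\sm W'$. So $V\sm S$ and
$V\sm(S\cup W')$ are connected. Apply it once more, to $K=V\sm S$ and the
component $S'$ of $W'$.

c. Send $x_S$ to the product which has one factor $y$ for each pair $(y,k)$
such that $S$ is a component of $W(y,k)$. The exponent of $y$ in the image
of the label of $v$ is the number of $k$ with $v\in W(y,k)$. This is its
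exponent in $m_v$.
\end{proof}

\section{Trees}

Let $X$ be a tree with at least one edge. Removing an edge divides $V$ into
two \emph{branches}. Let $\gB$ be the family of all branches. The following
is \cite[Thm.~2.4]{Fl}.

\begin{theorem}
Up to isomorphism, $L(\gB)$ is the only maximal object of $\CM(X)$. It has
exactly one morphism to each CM labelling.
\end{theorem}

\begin{proof}
Conditions C1 and C3 are clear for $L(\gB)$, and C2 holds because an
intersection of subtrees is empty or a subtree. Let $M$ be a CM labelling.
By Lemma \ref{pieces}, a piece of $M$ and its complement are both nonempty
and connected. So every piece is a branch, and there is a morphism
$\phi:L(\gB)\to M$. If $S\ni u$ and $T\ni v$ are the branches of an edge
$uv$, then $\phi(x_S)/\phi(x_T)=m_u/m_v$. A common factor of $\phi(x_S)$ and
$\phi(x_T)$ would divide every label, so they are coprime by C1. This
determines $\phi$, and Lemma \ref{max} applies.
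\end{proof}

\section{Polygons with at most one chord}

Let $X$ be an $n$-gon with at most one chord, and with vertices
$V=\mathbb{Z}/n$ in cyclic order. A \emph{string} is a nonempty proper
subset $[i,j]=\{i,i+1,\ldots,j\}$ of $V$. It \emph{starts} at $i$ and
\emph{ends} at $j$, and its \emph{length} is its cardinality.

\begin{definition}
A family of strings is \emph{admissible} if the following hold.
\begin{itemize}
\item[A1.] No two members cover $V$.
\item[A2.] The complement of the union of any two members is connected.
\item[A3.] At every vertex some member starts and some member ends.
\end{itemize}
\end{definition}

By A1 and A3, every member has length at most $n-2$. The next two lemmas
correspond to \cite[Lemmas~3.1--3.4]{Fl}.

\begin{lemma}\label{adm}
The pieces of a CM labelling of $X$ form an admissible family.
\end{lemma}

\begin{proof}
By Lemma \ref{pieces}, a piece and its complement are nonempty and
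connected. Two disjoint paths in a disc cannot join interlacing pairs of
boundary points, so the piece is a string. Conditions A1--A3 are now parts
a. and b. of that lemma.
\end{proof}

\begin{lemma}\label{slide}
Let $v$ be a vertex which is not on a chord. In an admissible family, let
$T$ end at $v-1$, let $S$ start at $v$, and let $S'$ start at $v+1$. Then
$T\cup S'=V\sm\{v\}$, and
\begin{equation}\label{ineq}
|S|\leq n-1-|T|\leq |S'|.
\end{equation}
\end{lemma}

\begin{proof}
The vertex $v$ is isolated in the complement of $T\cup S'$, so by A2 it is
the whole complement. This gives the second inequality. The first holds
because $T$ and $S$ do not cover $V$.
\end{proof}

For a polygon without a chord we need only the following half of
\cite[Thm.~3.5]{Fl}.

\begin{proposition}\label{poly}
If $X$ has no chord, every member of an admissible family has length
$(n-1)/2$.
\end{proposition}

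\begin{proof}
Let $S$ be a member. For each $v$ choose a member $S_v$ starting at $v$ and
a member $T_v$ ending at $v-1$, so that $S$ occurs in both lists. By
\eqref{ineq},
\[ |S_0|\leq n-1-|T_0|\leq|S_1|\leq n-1-|T_1|\leq\cdots\leq|S_n|=|S_0|. \]
All these numbers are equal, so $|S|=n-1-|S|$.
\end{proof}

From now on $X$ has a chord from $0$ to $a$, where $2\leq a\leq n/2$. Put
$A=[1,a-1]$. The reflection $v\mapsto a-v$ preserves $X$ and $A$. It
exchanges $0$ with $a$, and starts with ends.

\medskip
\noindent{\bf The two families.} Let $Z$ be one of the two subsets of
$\{0,a\}$ for which $n-|Z|$ is odd, and write $n-|Z|=2h+1$. Let $\gG_Z$
consist of the strings $S$ such that
\begin{itemize}
\item[i.] $S$ has exactly $h$ vertices outside $Z$;
\item[ii.] if $0\in Z$ then $S$ does not start at $1$, and if $a\in Z$ then
$S$ does not end at $a-1$.
\end{itemize}
Put $\gF_Z=\gG_Z\cup\{A\}$.

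\begin{theorem}\label{main}
Up to isomorphism, a polygon with a chord has exactly two maximal CM
labellings, namely the two labellings $L(\gF_Z)$. Every CM labelling
receives a morphism from one of them.
\end{theorem}

These are the families $\gF_1$ and $\gF_2$ of \cite[Thm.~3.7]{Fl}. To see
this, sort the strings by their intersection with $Z$. Besides $A$, the
members are as follows.
\begin{itemize}
\item $n=2r$, $Z=\{0\}$: the strings of length $r$ containing $0$, and those
of length $r-1$ containing neither $0$ nor $1$.
\item $n=2r$, $Z=\{a\}$: the reflections of these.
\item $n=2r+1$, $Z=\emptyset$: all strings of length $r$.
\item $n=2r+1$, $Z=\{0,a\}$: the strings of length $r+1$ containing $[0,a]$;
those of length $r$ containing $0$ but not $a-1$, or $a$ but not $1$; and
those of length $r-1$ disjoint from $[0,a]$.
\end{itemize}
In the last case we use that $|A|\leq r-1$ and that $[a,0]$ has length at
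least $r+2$.

\begin{example}
Let $n=5$ and $a=2$. Then $\gF_{\{0,2\}}$ consists of $A=\{1\}$ and
$\{0,1,2\}$, $\{2,3\}$, $\{3\}$, $\{4\}$, $\{4,0\}$. Deleting $0$ and $2$
turns these into the strings of length one on the triangle with vertices
$1,3,4$.
\end{example}

\subsection{Deleting endpoints of the chord}

The first half of the following proof is the argument of
\cite[Lemma~3.8]{Fl}.

\begin{lemma}\label{short}
No member of an admissible family is a proper subset of $A$.
\end{lemma}

\begin{proof}
Let $T$ be a member ending at $a$ and $S$ a member starting at $0$. Chaining
\eqref{ineq} for $v=a+1,\ldots,n-1$ gives $|T|+|S|\geq n-1\geq 2a-1$. So one
of $T$ and $S$ has length at least $a$, and therefore contains $A$. By A1,
no member contains $V\sm A$.

A member $C\subsetneq A$ would have an adjacent vertex $v\in A\sm C$. By A3
and Lemma \ref{slide}, some member would contain $V\sm(C\cup\{v\})$, and
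hence $V\sm A$.
\end{proof}

\begin{proposition}\label{delete}
Every admissible family $\gF$ is contained in one of the two families
$\gF_Z$.
\end{proposition}

\begin{proof}
Let $\gG=\gF\sm\{A\}$. Define $Z\subseteq\{0,a\}$ by
\begin{align*}
0\in Z&\iff\text{no member of $\gG$ starts at $1$},\\
a\in Z&\iff\text{no member of $\gG$ ends at $a-1$}.
\end{align*}
Give $V'=V\sm Z$ the inherited cyclic order, and call $S\sm Z$ the
\emph{trace} of $S\in\gG$. We show that the traces form an admissible family
on the polygon with vertices $V'$ and no chord.

\smallskip
\emph{The traces are nonempty.} By symmetry it is enough to show that
$\{0\}\in\gG$ implies $0\notin Z$. By Lemma \ref{slide} for $v=n-1$, a
member ending at $n-2$ then contains $[1,n-2]$. Having length at most $n-2$,
it equals $[1,n-2]$. It starts at $1$ and contains $a$, so $0\notin Z$.

\smallskip
\emph{Conditions A1 and A2.} Let $S,T\in\gG$. The complement $K$ of
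$S\cup T$ is a single string. Otherwise it would consist of two strings
joined by the chord, and one of $S$ and $T$ would lie in $A$, contrary to
Lemma \ref{short}. Moreover $K\not\subseteq Z$. For if $K=\{0\}$, then $S$
or $T$ starts at $1$, so $0\notin Z$; the case $K=\{a\}$ is symmetric. Thus
the complement $K\sm Z$ of the two traces is a nonempty set of consecutive
vertices of $V'$. In particular each trace is a string of $V'$.

\smallskip
\emph{Condition A3.} A member of $\gG$ starts at every vertex other than
$1$, and also at $1$ if $0\notin Z$. If $0\in Z$, the trace of a member
starting at $0$ starts at $1$. So a trace starts at every vertex of $V'$,
and symmetrically one ends there.

\smallskip
Conditions A1 and A3 force $|V'|\geq3$, so $V'$ is indeed the vertex set of
a polygon. By Proposition \ref{poly}, $|V'|=2h+1$ is odd and every trace has
length $h$. So the members of $\gG$ satisfy i., and they satisfy ii. by the
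definition of $Z$.
\end{proof}

\subsection{The two labellings}

Since $2a\leq n\leq 2h+3$, we have
\begin{equation}\label{size}
1\leq|A|\leq h .
\end{equation}
So every member of $\gF_Z$ has between $1$ and $h$ vertices outside $Z$.

\begin{proposition}\label{exist}
Each $L(\gF_Z)$ is a CM labelling.
\end{proposition}

\begin{proof}
C1. Two members cover at most $2h$ of the $2h+1$ vertices outside $Z$.

C2. Suppose two members of $\gG_Z$ leave two separate gaps on the boundary.
They are then disjoint, so the gaps contain just one vertex outside $Z$. One
gap thus lies in $Z$, and is $\{0\}$ or $\{a\}$, contrary to ii. Hence the
complement $K$ of any union of members of $\gG_Z$ is empty, a string, or
$V$. If nonempty, it induces a path, a $2$-cell with at most two paths
attached, or $X$. Also $K\sm A$ is a set of consecutive vertices of the
$2$-cell on $[a,0]$. If nonempty, it induces a path or that cell. All these
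complexes are contractible.

C3. First, A3 holds. The string $A$ starts at $1$. For $v\neq1$, the longest
string starting at $v$ with $h$ vertices outside $Z$ is in $\gG_Z$. Ends are
symmetric. As before, it follows that members have length at most $n-2$.

It suffices to check C3 when $\sigma$ has codimension one in $\tau$. If
$\tau$ is a vertex or a boundary edge, use A3. If $\sigma$ is a boundary
edge $\{v,v+1\}$, the $2$-cell $\tau$ contains $v-1$ or $v+2$. Take a member
ending at $v-1$ or starting at $v+2$, respectively. If $\tau$ is the chord,
take a member ending at $0$ or starting at $a$. It misses the other endpoint,
since by C1 no member contains $V\sm A$. Finally, if $\sigma$ is the chord,
take $A$ or $[a+1,a+h]$; note that $a+h<n$.
\end{proof}

\begin{proposition}\label{rigid}
The only morphisms among the two labellings $L(\gF_Z)$ are the identities.
\end{proposition}

\begin{proof}
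Consider a morphism $L(\gF_Z)\to L(\gF_{Z'})$ and a member $T\in\gF_{Z'}$.
Compare the exponents of $x_T$ in the labels. This shows that the
$S\in\gF_Z$ for which $x_T$ divides the image of $x_S$ form a partition of
$T$, and that $x_T$ occurs to the first power in these images.

By \eqref{size}, two disjoint members of $\gF_Z$ together have more than $h$
vertices outside $Z$. So if $Z=Z'$, every such partition is trivial, and the
morphism is the identity.

If $Z\neq Z'$, then up to reflection we are in one of the following cases.
\[
\begin{array}{c|c|c|c|c}
n & Z & Z' & T & v\\ \hline
2r & \{0\} & \{a\} & [2-r,0] & 0\\
2r+1 & \emptyset & \{0,a\} & [a+1,a+r-1] & a+1\\
2r+1 & \{0,a\} & \emptyset & [1,r] & a
\end{array}
\]
In each row $T$ belongs to $\gF_{Z'}$ but not to $\gF_Z$, it contains $v$,
and it has length at most $r$. Every member of $\gF_Z$ containing $v$ has
length at least $r$. So $T$ has no partition into members of $\gF_Z$.
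\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{adm} and Proposition \ref{delete}, the pieces of any CM
labelling $M$ lie in one of the families $\gF_Z$. Lemma \ref{pieces}.c then
gives a morphism $L(\gF_Z)\to M$. By Propositions \ref{exist} and
\ref{rigid}, the two labellings $L(\gF_Z)$ are CM, are not isomorphic, and
satisfy the hypotheses of Lemma \ref{max}.
\end{proof}

\begin{remark}
Represent a string by the segment joining the midpoints of the two boundary
edges which leave it. The members of $\gG_Z$ then give pairwise intersecting
segments, that is, a straight-line thrackle. Deleting $Z$ is analogous to
the classical removal of pendant edges from such a thrackle, which goes back
to Erd\H{o}s; see \cite{Wo} for their structure. This picture suggested
Proposition \ref{delete}, but no result on thrackles is used.
\end{remark}

\end{document}
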